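\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\card}{card}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\title[The commutator subgroup of the fundamental group]{A short proof of Kumar's theorem on the fundamental group of an affine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar proved that the fundamental group of a smooth affine curve over an algebraically closed field $k$ of characteristic $p>0$ has a commutator subgroup which is free profinite of rank $\card(k)$. This is deduced here from the solvability of embedding problems with quasi-$p$ kernel, by one computation in a wreath product that treats all kernels and all cardinalities of $k$ at once.
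\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth connected affine curve over an algebraically closed field $k$. In characteristic zero the \'etale fundamental group $\pi_1(C)$ is free profinite of finite rank. In characteristic $p>0$, which is assumed for the rest of the paper, it is never free. Artin--Schreier covers make it infinitely generated, while its maximal prime-to-$p$ quotient is finitely generated \cite[XIII, Corollary 2.12]{SGA1}. Kumar discovered that freeness is restored on passing to the closed commutator subgroup $\pi_1^c(C)$. He proved this for countable $k$ in \cite{Ku1} and for arbitrary $k$ in \cite{Ku2}.

\begin{thm}[Kumar]\label{commutator}
The group $\pi_1^c(C)$ is free profinite of rank $\card(k)$.
\end{thm}

The main theorem of \cite{Ku2} concerns, more generally, the closed subgroups lying between $\pi_1^c(C)$ and one of the groups $P_g(C)$ of Definition \ref{Pg}. We prove that every such subgroup is free of rank $\card(k)$ (Theorem \ref{main}). What is new is the proof.

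The argument of \cite{Ku2} divides embedding problems according to their kernel. For a prime-to-$p$ kernel, solutions are built by formal patching over $k[[t]]$ and specialization. They are then told apart by studying their fields of definition. For a quasi-$p$ kernel there are two further arguments, for the abelian and the nonabelian case. Melnikov's theory of homogeneous groups joins the pieces. For countable $k$, Bary-Soroker and Kumar \cite{BK} obtained Theorem \ref{commutator} from a diamond theorem, whose proof uses the same patching construction for prime-to-$p$ kernels. For quasi-$p$ kernels both papers quote the following result; see \cite[Theorem B]{Pop} and \cite[Corollary 4.6]{Ha1}.

\begin{thm}[Pop, Harbater]\label{pop}
Every finite embedding problem for $\pi_1(C)$ whose kernel is a quasi-$p$ group has a proper solution.
\end{thm}

This is a deep theorem, which rests on patching and on Raynaud's work \cite{Ra}, and we quote it too. It does not address the two difficulties that occupy most of \cite{Ku2}. It excludes prime-to-$p$ kernels, for which it is false, and it provides one solution where $\card(k)$ are needed. We show that both difficulties can be removed by elementary group theory. The remaining inputs are the projectivity of $\pi_1(C)$, Artin--Schreier theory and a standard criterion for freeness.

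The idea is as follows. Let $H$ be any finite group, and let $Q$ be the subgroup of $H\wr(\ZZ/p\ZZ)^3$ generated by the elements of $p$-power order. Then $Q$ is quasi-$p$, and yet $[Q,Q]$ projects onto any two coordinates of the base group. We apply Theorem \ref{pop} to a twisted form of $Q$. One coordinate gives a solution to an embedding problem with kernel $H$. A second coordinate shows that the normalizer of the kernel of this solution lies in a prescribed normal subgroup of index $p$. There are $\card(k)$ such subgroups, and this forces $\card(k)$ solutions.

The use of twisted wreath products and evaluation at $1$ to solve embedding problems for a subgroup is due to Haran \cite{Har}. It was developed in \cite{BHH} and applied to $\pi_1(C)$ in \cite{BK}, which is the work closest to ours in method. Our commutator computation is of the same kind as \cite[Lemma 13.7.4]{FJ}. Two other results are related. Harbater \cite[Theorem 2.4]{Ha2} showed that quasi-freeness passes to commutator subgroups, but $\pi_1(C)$ is not quasi-free. Jarden, as reported in \cite[Section 1]{BK}, deduced from Abhyankar's conjecture by group theory that each finite embedding problem for $\pi_1(C)$ becomes properly solvable on some open subgroup. That argument does not give the control over the subgroup that is needed here.

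Section \ref{groups} states the freeness criterion and carries out the wreath product computation. Section \ref{solutions} constructs the solutions and counts them.

\section{Profinite groups and wreath products}\label{groups}

Our terminology is that of \cite{FJ} and \cite{RZ}. Homomorphisms are continuous, and $[s,t]=sts^{-1}t^{-1}$. For a finite group $G$, the elements of $p$-power order generate a characteristic subgroup $p(G)$. We call $G$ \emph{quasi-$p$} when $p(G)=G$. Thus $p(G)$ itself is always quasi-$p$.

A \emph{finite embedding problem} for a profinite group $\Pi$ is a pair of epimorphisms $\phi\colon\Pi\to G$ and $\alpha\colon\Gamma\to G$ with $\Gamma$ finite. Its \emph{kernel} is $H=\ker\alpha$. It is \emph{nontrivial} if $H\neq1$, and \emph{split} if $\Gamma=H\rtimes G$ and $\alpha$ is the projection. A \emph{weak solution} is a homomorphism $\theta\colon\Pi\to\Gamma$ with $\alpha\theta=\phi$, and a \emph{proper solution} is a surjective one. The group $\Pi$ is \emph{projective} if all its finite embedding problems have weak solutions.

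We use the freeness criterion of Iwasawa, Melnikov and Chatzidakis in the form given by Harbater and Stevenson \cite[Theorem 2.1]{HS}; see also \cite[Theorem 3.6]{BHH}.

\begin{thm}\label{criterion}
Let $m$ be an infinite cardinal. A profinite group is free of rank $m$ if and only if it is projective and each of its nontrivial finite split embedding problems has exactly $m$ proper solutions.
\end{thm}

Let $E$ be a finite group, and let a subgroup $E_0$ of $E$ act by automorphisms on a finite group $H$, the action being written $u\cdot h$. Put $A=(\ZZ/p\ZZ)^3$, written multiplicatively, and $F=E\times A$. Consider the group
\[
B=\{f\colon F\to H \mid f(uy)=u\cdot f(y)\ \text{ for all } u\in E_0,\ y\in F\}
\]
under pointwise multiplication. The group $F$ acts on $B$ by right translation. In the \emph{twisted wreath product} $B\rtimes F$ we therefore have
\begin{equation}\label{action}
(xfx^{-1})(y)=f(yx)\qquad (f\in B,\ x,y\in F).
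\end{equation}
Set
\[
Q=p(B\rtimes A).
\]
This quasi-$p$ group is characteristic in $B\rtimes A$, hence normal in $B\rtimes F$. It meets $E$ trivially, so $Q\rtimes E$ is a subgroup of $B\rtimes F$. Since $A$ is abelian, $[Q,Q]\subset B$.

\begin{lm}\label{two-values}
For every $h\in H$ and every $x\in F\setminus E_0$ there is $f\in[Q,Q]$ with $f(1)=h$ and $f(x)=1$.
\end{lm}

\begin{proof}
Write $x=ec$ with $e\in E$ and $c\in A$. Choose $a,b\in A$ linearly independent over $\FF_p$, and such that $c\notin\langle a,b\rangle$ if $c\neq1$. If $c=1$ then $e\notin E_0$. So in either case the coset $x\langle a,b\rangle$ does not meet $E_0$.

Define $d\in B$ by $d(u)=u\cdot h$ for $u\in E_0$ and $d(y)=1$ for $y\notin E_0$. The normal subgroup $Q$ contains $a$ and $b$. Hence $[d,a]\in Q$ and $f=[[d,a],b]\in[Q,Q]$. By \eqref{action} we have $[d,a](y)=d(y)d(ya)^{-1}$, and so
\[
f(y)=d(y)\,d(ya)^{-1}\,d(yba)\,d(yb)^{-1}.
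\]
None of $a,ba,b$ lies in $E_0$, so $f(1)=h$. None of $x,xa,xba,xb$ lies in $E_0$, so $f(x)=1$.
\end{proof}

\section{Solving the embedding problems}\label{solutions}

Write $\pi=\pi_1(C)$ and $m=\card(k)$. The genus of an affine curve means the genus of its smooth completion. The following subgroups were considered in \cite{Ku2}.

\begin{df}\label{Pg}
For $g\geq0$, the group $P_g(C)$ is the intersection of the subgroups $\pi_1(Z)$ of $\pi$, taken over all connected \'etale $\ZZ/p\ZZ$-covers $Z\to C$ of genus at least $g$.
\end{df}

In particular $P_0(C)$ is the common kernel of all homomorphisms $\pi\to\ZZ/p\ZZ$.

\begin{thm}\label{main}
Let $\Pi$ be a closed subgroup of $\pi$ with $\pi_1^c(C)\subset\Pi\subset P_g(C)$ for some $g\geq0$. Then $\Pi$ is free profinite of rank $m$.
\end{thm}

Fix such a subgroup $\Pi$. It is normal in $\pi$, because it contains $\pi_1^c(C)$.

\subsection{$p$-cyclic covers}

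\begin{lm}\label{characters}
The group $\Hom(\pi,\ZZ/p\ZZ)$ has at least $m$ elements, and all of them vanish on $P_g(C)$. In particular $P_g(C)=P_0(C)$.
\end{lm}

\begin{proof}
Let $R$ be the coordinate ring of $C$. For $v\in R$ let $\chi_v\colon\pi\to\ZZ/p\ZZ$ be the character of the \'etale cover $z^p-z=v$. By Artin--Schreier theory, $v\mapsto\chi_v$ is an additive surjection from $R$ onto $\Hom(\pi,\ZZ/p\ZZ)$.

Fix a point $\infty$ of the smooth completion of $C$ which is not in $C$. Suppose that $v\in R$ has a pole of order $n$ at $\infty$, with $p\nmid n$. Then the cover $z^p-z=v$ is totally ramified at $\infty$, with different exponent $(p-1)(n+1)$ \cite[Proposition 3.7.8]{St}. Hence $\chi_v\neq0$, and by Riemann--Hurwitz the cover has genus at least $(p-1)(n-1)/2$. By Riemann--Roch such a $v$ exists for every sufficiently large $n$ prime to $p$.

The same applies to $\lambda v$ for every $\lambda\in k^\times$. So the additive map $\lambda\mapsto\chi_{\lambda v}$ is injective on $k$, and there are at least $m$ characters.

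Now let $w\in R$. Choose $v$ as above, with $n$ larger than the pole order of $w$ at $\infty$ and with $(p-1)(n-1)/2\geq g$. Both $v$ and $v+w$ define connected covers of genus at least $g$. Therefore $\chi_w=\chi_{v+w}-\chi_v$ vanishes on $P_g(C)$.
\end{proof}

\subsection{Arbitrary kernels}

\begin{pro}\label{solve}
Let $U$ be an open subgroup of $\pi$ containing $\Pi$. Every nontrivial finite split embedding problem
\begin{equation}\label{EP}
\xymatrix{
 & & & \Pi\ar@{->>}[d]^{\phi}\ar@{-->}[dl]_{\theta}\\
1\ar[r] & H\ar[r] & H\rtimes G\ar[r] & G\ar[r] & 1}
\end{equation}
has a proper solution $\theta$ such that the normalizer of $\ker\theta$ in $\pi$ is an open subgroup of $U$.
\end{pro}

\begin{proof}
Choose an open normal subgroup $N$ of $\pi$ with $N\subset U$ and $N\cap\Pi\subset\ker\phi$. Let $\rho\colon\pi\to E=\pi/N$ be the quotient map, and put $E_0=\rho(\Pi)$. Then $\rho^{-1}(E_0)=\Pi N\subset U$, and $\phi=\bar\phi\circ\rho|_\Pi$ for a homomorphism $\bar\phi\colon E_0\to G$. Let $E_0$ act on $H$ through $\bar\phi$, and form $A$, $F$, $B$ and $Q$ as in Section \ref{groups}.

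Since $Q$ is quasi-$p$, Theorem \ref{pop} lifts $\rho$ to an epimorphism $\psi\colon\pi\to Q\rtimes E$. Inside $B\rtimes F$ we have
\begin{equation}\label{sandwich}
[Q,Q]\subset\psi(\Pi)\subset B\rtimes E_0 .
\end{equation}
The first inclusion holds because $\Pi$ contains $\pi_1^c(C)$. For the second, compose $\psi$ with the projection to $F=E\times A$. The $E$-component is $\rho$, which maps $\Pi$ to $E_0$. The $A$-component is trivial on $\Pi$ by Lemma \ref{characters}.

For $u\in E_0$ and $f\in B$ we have $(ufu^{-1})(1)=f(u)=u\cdot f(1)$. Hence
\[
\varepsilon\colon B\rtimes E_0\to H\rtimes G,\qquad fu\mapsto f(1)\bar\phi(u),
\]
is a homomorphism, and $\theta=\varepsilon\circ\psi|_\Pi$ is a weak solution of \eqref{EP}. Its image maps onto $G$. By \eqref{sandwich} and Lemma \ref{two-values} the image also contains $\varepsilon([Q,Q])=H$. So $\theta$ is a proper solution.

The normalizer of $\ker\theta$ contains $\ker\psi$, so it is open. It remains to show that no $\sigma\in\pi\setminus U$ normalizes $\ker\theta$. Write $\psi(\sigma)=sx$ with $s\in B$ and $x\in F$. Then $x\notin E_0$, because $\rho(\sigma)\notin E_0$. Since $H\neq1$, Lemma \ref{two-values} gives $f\in[Q,Q]$ with $f(1)\neq1$ and $f(x)=1$. By \eqref{sandwich} there is $\tau\in\Pi$ with $\psi(\tau)=f$. Then $\theta(\tau)=f(1)\neq1$, whereas by \eqref{action}
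\[
\theta(\sigma\tau\sigma^{-1})=(sxfx^{-1}s^{-1})(1)=s(1)f(x)s(1)^{-1}=1 .
\]
Thus $\sigma$ does not normalize $\ker\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $\pi$ has cohomological dimension at most one \cite[Proposition 1]{Se}, that is, it is projective. Closed subgroups of projective groups are projective \cite[Proposition 22.4.7]{FJ}, so $\Pi$ is projective. By Theorem \ref{criterion} it suffices to show that \eqref{EP} has exactly $m$ proper solutions.

The field $k(C)$ has cardinality $m$, so $\pi$ has at most $m$ open normal subgroups $N$. Each solution factors through one of the finite groups $\Pi/(\Pi\cap N)$. Hence there are at most $m$ solutions.

By Lemma \ref{characters}, each $\chi\in\Hom(\pi,\ZZ/p\ZZ)$ vanishes on $\Pi$. Let $\theta_\chi$ be a proper solution given by Proposition \ref{solve} for $U=\ker\chi$. Then $\chi$ vanishes on the normalizer of $\ker\theta_\chi$, which is open in $\pi$. Only finitely many characters vanish on a given open subgroup, so the map $\chi\mapsto\ker\theta_\chi$ has finite fibers. There are at least $m$ characters and $m$ is infinite. Hence there are at least $m$ proper solutions, with pairwise distinct kernels.
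\end{proof}

The next corollary contains Theorem \ref{commutator}. For $n\geq1$ let $K_{p^n}$ be the kernel of the map from $\pi$ to its maximal abelian quotient of exponent dividing $p^n$.

\begin{cor}
The groups $\pi_1^c(C)$, $P_g(C)$ for $g\geq0$, and $K_{p^n}$ for $n\geq1$ are free profinite of rank $\card(k)$.
\end{cor}

\begin{proof}
Each of them is closed, contains $\pi_1^c(C)$ and lies in $P_0(C)=P_g(C)$.
\end{proof}

\begin{rmk}
For $\Pi$ as in Theorem \ref{main} and of rank $m$, \cite[Theorem 3.11]{Ku2} asserts that $\Pi$ is homogeneous, and that it is free if it maps onto $S^m$ for every finite simple group $S$. Free profinite groups of infinite rank are homogeneous \cite[Section 25.1]{FJ}, so Theorem \ref{main} contains both assertions.
\end{rmk}

\begin{rmk}
The two hypotheses on $\Pi$ give the two inclusions in \eqref{sandwich}. The hypothesis $\Pi\subset P_g(C)$ cannot be omitted, since $\pi$ itself is not free.
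\end{rmk}

\end{document}
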